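\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\B}{\mathrm{B}_\bullet}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ant}{\tilde{\Lambda}^2}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
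\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ch}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\proofstep}[1]{\par\addvspace{\medskipamount}\textit{#1}\enspace\ignorespaces}

\begin{document}
\title{Central extensions of arbitrary reductive groups by $\cK_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypotheses of splitness and simple connectivity from Safronov's theorem on central and gerbal extensions by $\cK_3$. For a split group $G$ we compute $\mH^m(\B G,\cK_n)$ from the root datum whenever $m\le 3$ or $n\le 3$, and in all degrees away from the prime $2$. The description breaks down at $m=n=4$. For a non-split group, central extensions are described by Galois cohomology, while gerbal extensions meet one further obstruction, an invariant of degree four. In characteristic zero we determine the gerbal extensions of $\SL_1(A)$ for all algebras $A$ of odd square-free exponent.
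\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over a field $k$ and let $\B G$ be its simplicial classifying scheme. The Zariski cohomology groups $\mH^2(\B G,\cK_n)$ and $\mH^3(\B G,\cK_n)$ classify central and gerbal central extensions of $G$ by the sheaf $\cK_n$ of Quillen $\K$-groups. For $n=3$ these transgress to extensions of the double loop group.

Brylinski and Deligne \cite{BrD}, after earlier work in \cite{EKLV}, classified central extensions by $\cK_2$ for all reductive groups. For $\cK_3$ one has the following result \cite{Saf}.

\begin{thm*}[Safronov]
Suppose that $G$ is split and that its derived group is simply-connected. Then central extensions by $\cK_3$ correspond to Weyl-invariant $k^\times$-valued quadratic forms on the cocharacter lattice, and gerbal extensions correspond to integral Weyl-invariant cubic forms.
\end{thm*}

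Three cases are left open in \cite{Saf}: general derived groups, non-split groups, and $n>3$. We treat all three.

Let $k_s$ be a separable closure of $k$ and $\Gamma$ its Galois group. Let $X$, $Y$ and $W$ be the character lattice, the cocharacter lattice and the Weyl group, with $\Gamma$ acting through the based root datum. Let $X_{sc}$ be the weight lattice and put
\[P=\mathrm{coker}(X\to X_{sc}),\qquad \Ant P=P\otimes P/(x\otimes y+y\otimes x).\]
For an abelian group $N$, let $\Quad(N)$ be the group of quadratic forms $q\colon Y\to N$ which are \emph{strictly} invariant in the sense of \cite{Zh}:
\[q(\alpha^\vee+y)-q(\alpha^\vee)-q(y)=\alpha(y)\,q(\alpha^\vee)\]
for all simple roots $\alpha$ and all $y\in Y$. We have $\Quad(N)=\Hom(\Theta,N)$, where $\Theta$ is the quotient of the divided square of $Y$ by these relations. Invariance has to be read in the strict sense already in Safronov's theorem.

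In Section \ref{sect:flags} we write down, from the root datum, complexes $C_i$ of finitely generated free abelian groups in degrees $[0,i]$. Our first result (Theorem \ref{thm:split} and Proposition \ref{prop:heron}) is as follows.

\begin{thm*}
Let $G$ be any split connected reductive group. There is an isomorphism
\[\mH^m(\B G,\cK_n)\cong\bigoplus_{i=0}^n \mH^{m-i}(C_i\otimes \K_{n-i}(k))\]
if $n\le3$, or $m\le 3$, or $\ch k=2$, and in all cases after inverting $2$. In particular,
\begin{align*}
\mH^2(\B G,\cK_3)&\cong\Quad(k^\times)\oplus (P\otimes\K_2(k)),\\
\mH^3(\B G,\cK_3)&\cong(\Sym^3X)^W\oplus\Ext(\Theta,k^\times)\oplus\Tor(\Ant P,k^\times).
\end{align*}
If $\ch k\neq2$, there is a split group with an integral Weyl-invariant quartic form which does not come from $\mH^4(\B G,\cK_4)$.
\end{thm*}

The next result (Theorem \ref{thm:general}) has no hypothesis on $G$ or $k$. We write $C_1(2)=C_1\otimes\Z(2)$, where $C_1=[X\to X_{sc}]$ and $\Z(2)$ is the motivic complex. We write $\cH^4$ for the Zariski sheafification of $\mH^4_{et}(-,\Q/\Z(3))$.

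\begin{thm*}
For every connected reductive group there is an exact sequence
\[0\to\mH^3_{et}(k,C_1(2))\to\mH^2(\B G,\cK_3)\to\Quad(k_s^\times)^\Gamma\to\mH^4_{et}(k,C_1(2)).\]
The group of gerbal extensions is the kernel of a map $\EE(G)\to\Hom(G,\cH^4)$, where $\EE(G)$ is assembled from the Galois cohomology of $C_1(2)$, $C_2\otimes k_s^\times$ and $C_3$.
\end{thm*}

For simply-connected groups we go further (Section \ref{sect:sc}).

\begin{thm*}
Let $G=\prod_j \mathrm{R}_{k_j/k}G_j$, with each $G_j$ absolutely almost simple and simply-connected. The group of central extensions of $G$ by $\cK_3$ is $\prod_j k_j^\times$.

A gerbal extension is determined by its cubic form. The forms that occur make up a lattice $\bigoplus m(A_j)\Z\, c_3$, with one summand for each $G_j=\SL_1(A_j)$ with $\deg A_j\ge3$. The integer $m(A)$ is a multiple of $\exp(A^{\otimes2})$ and divides $\gcd(\ind A,(\exp A)^2)$. It equals the first number if $\ind A=\exp A$. It equals the second if $\ch k=0$ and $\exp A$ is odd and square-free.
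\end{thm*}

This settles all simply-connected groups over local and global fields. We do not determine $m(A)$ for every algebra, nor do we evaluate the map to $\Hom(G,\cH^4)$ for a general non-split group.

Let us mention related work. Morel and Sawant \cite{MS} classify central extensions of split simply-connected groups by strictly $\mathbf{A}^1$-invariant sheaves. Zhao \cite{Zh} treats \'etale covers in weight two. Demarche and Long \cite{DL} study the \'etale motivic cohomology of classifying spaces of tori in weight three. Our use of Demazure operators to descend from a torus goes back to \cite{Dem} and \cite{HS}, and our use of Galois descent follows Kahn \cite{Ka1}, \cite{Ka2}.

The last assertion of the third theorem yields a nonzero degree four invariant of $\SL_1(A)$ whenever $\ind A$ is not square-free. Such invariants were known to be nonzero for biquaternion algebras and for Platonov's examples \cite{Ka2}, \cite{Wou}. The related conjecture of Suslin on $\mathrm{SK}_1(A)$ is the subject of the recent paper \cite{SC}, which we do not use. From Karpenko and Merkurjev \cite{KM} we take the Chow ring of $\SL_1$ in prime degree and the device of working modulo cycles that split the algebra. The idea of using the generator of that ring for algebras of index $p^2$ comes from Merkurjev's work on Suslin's conjecture. Our final degree argument is modelled on Rost's special correspondences.

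Section \ref{sect:flags} resolves $\B G$ by powers of the flag variety. Sections \ref{sect:split} and \ref{sect:nonsplit} deal with split and non-split groups, and Section \ref{sect:sc} with simply-connected groups.

\section{$\cK$-cohomology of flag varieties}
\label{sect:flags}

\subsection{Conventions}
We work in the derived $\infty$-category of abelian groups, and $\Tot$ denotes the homotopy limit of a cosimplicial object. It is a finite limit if the normalized cochains vanish in large cosimplicial degree. This ensures convergence below, although $\Z(n)$ is not known to be bounded.

Cycle modules $M$ \cite{Ro} are assumed to vanish in negative degrees. Examples are Quillen and Milnor $\K$-theory. The associated Zariski sheaf $\cM_n$ on smooth varieties is resolved by the Gersten complex.

Let $F$ be $\RG(-,\cM_n)$ or $\RG(-,\Z(n))$. Then $F$ satisfies Zariski descent, is homotopy invariant, and ignores closed subsets of codimension $>n$. For $V$ smooth, projective and cellular, multiplication gives isomorphisms
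\begin{equation}\label{cellular}
\begin{aligned}
\mH^i(V,\cM_n)&\cong\CH^i(V)\otimes M_{n-i}(k),\\
\mH^q(V,\Z(n))&\cong\bigoplus_i\CH^i(V)\otimes \mH^{q-2i}(k,\Z(n-i)).
\end{aligned}
\end{equation}

For a smooth $G$-variety $V$ put $F_G(V)=\Tot F(G^\bullet\times V)$. Pullback from the finite-dimensional approximations of \cite{EG} maps the equivariant Chow group $\CH^i_G(V)$ to $\mH^{2i}_G(V,\Z(i))$, and hence to $\mH^i_G(V,\cK^M_i)$.

\subsection{Descent along the flag variety}
For the rest of this section $G$ is split, with split maximal torus $T$ and variety of Borel subgroups $\cB$. The rings $R_r=\CH_G(\cB^{r+1})$ form a cosimplicial graded commutative ring with $R_0=\Sym X$. We define $C_i$ to be the normalized cochain complex of $R^i_\bullet$.

\begin{lm}\label{lm:descent}
We have $F(\B G)\cong\Tot F_G(\cB^{\bullet+1})$. The cohomology of $F_G(\cB^{r+1})$ is given by \eqref{cellular} with $R_r$ in place of $\CH(V)$.
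\end{lm}
\begin{proof}
The \v{C}ech nerve of $\cB$ is contractible, since $\cB$ has a rational point. Multiplying it by $G^s$ and totalizing in $s$ gives the first claim.

Let $O=(\mathbf{A}^{n+1}\setminus0)^{\dim T}$ with its free $T$-action. The group $G\times T$ acts on $G\times O\times\cB^r$, with $G$ acting on the first and last factors and $T$ on the first two. The quotient by $T$ is open in a vector bundle over $G/T\times\cB^r$, with complement of codimension $n+1$, and $G/T\to\cB$ is a bundle of affine spaces. The quotient by $G\times T$ is the smooth projective cellular variety $V_r=O\times^T\cB^r$. Both torsors are Zariski locally trivial. Hence $F_G(\cB^{r+1})\cong F(V_r)$. Finally, $R^i_r=\CH^i(V_r)$ for $i\le n$.
\end{proof}

Let $\partial_w$ be the Demazure operators on $\Sym X$. For a simple reflection, $\partial_{s_\alpha}f=(f-s_\alpha f)/\alpha$.

\begin{prop}\label{prop:complex}
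We have
\[C_i^r=\bigoplus_{w_1,\dots,w_r\neq1}\Sym^{i-l(w_1)-\dots-l(w_r)}X\]
with the differential
\[(d\phi)(w_0,\dots,w_r)=\partial_{w_0}\phi(w_1,\dots,w_r)+\sum_{j=1}^r(-1)^j\phi(\dots,w_{j-1}w_j,\dots).\]
Here the $j$-th term is omitted unless $l(w_{j-1}w_j)=l(w_{j-1})+l(w_j)$. In particular, $C_i$ lies in degrees $[0,i]$, $\mH^0(C_i)=(\Sym^iX)^W$ and $C_1=[X\to X_{sc}]$. The higher cohomology of $C_i$ is finite.
\end{prop}
\begin{proof}
For $\underline w\in W^r$ let $Z_{\underline w}\subset\cB^{r+1}$ be the closure of the set of $(B_0,\dots,B_r)$ with $(B_{j-1},B_j)$ in relative position $w_j$. These are the closures of relative cells for the first projection $p_0$. By Poincar\'e duality, the formula $\phi(\underline w)=p_{0*}(\phi\cdot[Z_{\underline w}])$ identifies $R_r$ with the group of functions $W^r\to\Sym X$.

For $0<j<r$, forgetting $B_j$ maps $Z_{\underline w}$ birationally onto $Z_{\dots,w_jw_{j+1},\dots}$ if the lengths add, and lowers its dimension otherwise. Forgetting $B_r$ lowers the dimension unless $w_r=1$. The correspondence $Z_w$ acts on $R_0$ as $\partial_w$ \cite{Dem}, which by base change computes the face map forgetting $B_0$. Degeneracies insert $w_j=1$. This proves the formulas.

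The Euler class of $\cB$ has degree $|W|$. Multiplying by it on the first factor and integrating over that factor gives a homotopy showing that $|W|$ kills $\mH^{>0}(C_i)$.
\end{proof}

\subsection{Weight two}
Let $\omega_\alpha\in X_{sc}$ be the fundamental weights.

\begin{lm}\label{lm:pgl2}
Let $\chi\colon P\to\Z/2$ be a nonzero homomorphism. The simple roots $\alpha$ with $\chi(\omega_\alpha)=1$ are mutually orthogonal. Moreover, $\chi$ is the map on $\mH^1(C_1)$ induced by a homomorphism $\PGL_2\to G$ respecting Borel subgroups.
\end{lm}
\begin{proof}
Let $J$ be this set of roots and $\lambda=\sum_{\alpha\in J}\alpha^\vee$. Then $x(\lambda)$ is even for all $x\in X$. Suppose that the subdiagram $J$ has a component with more than one vertex. If $\beta$ is a leaf of it with neighbour $\alpha$, then $\beta(\lambda)=2+\beta(\alpha^\vee)$, so $\beta(\alpha^\vee)=-2$. There are at least two leaves, but an indecomposable Cartan matrix has at most one entry $-2$. This proves the first claim.

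The copies of $\SL_2$ indexed by $J$ therefore commute. The diagonal map $\SL_2\to G$ factors through $\PGL_2$ because $\lambda\in2Y$. It induces $\omega\mapsto\omega(\lambda)\bmod 2$, which is $\chi$.
\end{proof}

\begin{prop}\label{prop:weight2}
The cup product gives an isomorphism $\Ant P\cong\mH^2(C_2)$. For any abelian group $N$,
\[\mH^0(C_2\otimes N)=\Quad(N),\qquad\mH^1(C_2\otimes N)\cong\Ext(\Theta,N)\oplus\Tor(\Ant P,N).\]
If the derived group is simply-connected, then $C_2$ is quasi-isomorphic to $(\Sym^2X)^W$.
\end{prop}
\begin{proof}
The cup product identifies $C_2^2$ with $X_{sc}\otimes X_{sc}$. It is graded commutative on cohomology, so $\Ant P$ surjects onto $\mH^2(C_2)$. By Proposition \ref{prop:complex}, the coboundaries are spanned by $X\otimes X_{sc}$, by $\omega_\alpha\otimes\omega_\beta+\omega_\beta\otimes\omega_\alpha$ for orthogonal $\alpha,\beta$, and by $\omega_\alpha\otimes\omega_\beta$ for adjacent $\alpha,\beta$.

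We must check that the last elements vanish in $\Ant P$, and we may assume that $G$ is simple and adjoint. Then $P$ is cyclic or killed by $2$, so $\Ant P$ is killed by $2$. One of $\omega_\alpha,\omega_\beta$ lies in $2P$, since otherwise some $\chi$ would be nonzero on both, contrary to Lemma \ref{lm:pgl2}. This proves the first claim.

An element $q\in\Sym^2X\otimes N$ is a quadratic form on $Y$, and the equations $\partial_{s_\alpha}q=0$ say that it is strictly invariant. So the dual complex of $C_2$ has $\mH_0=\Theta$ and finite $\mH_1$. Hence $\mH^1(C_2)=\Ext(\Theta,\Z)$, and the formula for $\mH^1(C_2\otimes N)$ follows from universal coefficients.

In the simply-connected case $P=0$, and the simple coroots extend to a basis of $Y$. Strict invariance determines all pairings of a simple coroot with a basis vector. The remaining conditions are $\alpha(\beta^\vee)q(\alpha^\vee)=\beta(\alpha^\vee)q(\beta^\vee)$. They express the values of $q$ on the simple coroots of each simple factor through an arbitrary value on a short coroot. Thus $\Theta$ is free.
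\end{proof}

\section{Central extensions of split groups}
\label{sect:split}

Let $G$ be split. By Lemma \ref{lm:descent}, $\RG(\B G,\cM_n)$ has a finite filtration
\[F_i=\Tot\tau_{\le i}\RG_G(\cB^{\bullet+1},\cM_n),\qquad F_i/F_{i-1}=C_i\otimes M_{n-i}(k)[-i].\]
It gives a spectral sequence
\begin{equation}\label{ss}
E_2^{r,i}=\mH^r(C_i\otimes M_{n-i}(k))\Rightarrow\mH^{r+i}(\B G,\cM_n),
\end{equation}
concentrated in $0\le r\le i\le n$. It is natural for homomorphisms respecting Borel subgroups, and the edge map to $E_2^{0,i}$ is restriction to $T$. For $\cM_n=\cK_i^M$ the top quotient is a map
\[\epsilon_i\colon\RG(\B G,\cK_i^M)\to C_i[-i].\]

\begin{prop}\label{prop:section}
The map $\epsilon_i$ has a section if $i\le3$ or $\ch k=2$. It always has one after inverting $2$.
\end{prop}
\begin{proof}
We may assume that $k$ is a prime field. For $k=\F_2$ we have $\K^M_s(k)=0$ for $s>0$, so $\epsilon_i$ is an isomorphism. For the other cases we use the split model of $G$ over $\Z$.

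\proofstep{Step 1. A complex over $\Z$.}
For a smooth $\Z$-scheme $V$, residues along the closed fibres give, after adjusting signs, a map of Gersten complexes
\[\partial\colon\RG(V_\Q,\cK_i^M)\to\bigoplus_\ell\RG(V_{\F_\ell},\cK^M_{i-1}).\]
It commutes with smooth pullback \cite[\S49]{EKM}. Totalizations can be computed using face maps alone, and the maps in the proof of Lemma \ref{lm:descent} are smooth and defined over $\Z$. So $\partial$ is defined for $\B G$ and respects the filtrations. Let $\Phi$ be its fibre for $\B G$.

The cells of $V_r$ are defined over $\Z$. Hence, on the $j$-th equivariant cohomology of $\cB^{r+1}$, the map $\partial$ is up to sign the identity of $R^j_r$ tensored with
\[\K^M_s(\Q)\to\bigoplus_\ell\K^M_{s-1}(\F_\ell),\qquad s=i-j.\]
By the theorems of Tate and Bass--Tate \cite[Chapter III]{Wei}, this map is surjective. Its kernel is $\Z$ for $s=0$, and for $s>0$ it is $\Z/2$, generated by $\{-1\}^s$. Thus $\Phi$ has a filtration with top quotient $C_i[-i]$ and other quotients $(C_j/2)[-j]$ for $j<i$.

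The complex $\Phi$ maps to $\RG(\B G_\Q,\cK_i^M)$. It maps from there to $\RG(\B G_{\F_\ell},\cK_i^M)$ by the specialization $x\mapsto\pm\partial_\ell(\{\ell\}x)$. Both maps are the identity on the top quotient. It therefore suffices to split $\Phi\to C_i[-i]$. After inverting $2$ this map is an isomorphism.

\proofstep{Step 2. Reduction to one differential.}
A map of complexes of abelian groups has a section in the derived category if it is split surjective on cohomology. The fibre of $\Phi\to C_i[-i]$ lies in degrees $\le2i-2$. The target lies in degrees $\ge i$, and its cohomology in degree $i$ is free. This settles $i\le2$.

For $i=3$ it remains to consider the exact sequence
\[\mH^3(\Phi)\to\mH^0(C_3)\to\mH^2(C_2)/2\xrightarrow{\ \iota\ }\mH^4(\Phi)\to\mH^1(C_3)\to0\]
and to show that $\iota$ is split injective. It is enough that its composite with the map to the $\F_2$-vector space $\mH^4(\B G_{\mathbf{R}},\cK_3^M/2)$ be injective. In the spectral sequence \eqref{ss} for this group we have $E_2^{2,2}=\mH^2(C_2)/2$, since $\{-1\}$ generates $\mathbf{R}^\times/2$. The kernel of the composite is then the image of $d_2\colon E_2^{0,3}\to E_2^{2,2}$.

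\proofstep{Step 3. This differential vanishes.}
By Proposition \ref{prop:weight2}, $E_2^{2,2}=\Sym^2(P/2)$ is the space of quadratic forms on $\Hom(P,\Z/2)$. A nonzero quadratic form takes a nonzero value. By Lemma \ref{lm:pgl2} and naturality we may therefore assume that $G=\PGL_2$.

Then $X=\Z\alpha$, and $E_2^{0,3}\subset\F_2\alpha^3$. The element $\alpha\in\mH^0(C_1/2)$ lifts to $\mH^1(\B G_{\mathbf R},\cK^M_1/2)$, as there is no room for a differential. The cube of the lift restricts to $\alpha^3$ on $T$. Hence $d_2=0$.
\end{proof}

\begin{thm}\label{thm:split}
Let $G$ be split and let $M$ be a cycle module. There is an isomorphism
\[\mH^m(\B G,\cM_n)\cong\bigoplus_{i=0}^n\mH^{m-i}(C_i\otimes M_{n-i}(k))\]
if $n\le 3$, or $m\le3$, or $\ch k=2$, and in all cases after inverting $2$. The projection to the summand $i=m$ is restriction to $T$.
\end{thm}
\begin{proof}
The complex $\RG_G(\cB^{r+1},\cK_i^M)\otimes^{\mathrm L}M_{n-i}(k)$ lies in degrees $\le i$. So the product map from it to $\RG_G(\cB^{r+1},\cM_n)$ factors canonically through $\tau_{\le i}$. Totalizing gives a map
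\[\RG(\B G,\cK_i^M)\otimes^{\mathrm L}M_{n-i}(k)\to F_i\]
whose projection to $F_i/F_{i-1}$ is $\epsilon_i\otimes1$. A section of $\epsilon_i$ therefore splits $F_i\to F_i/F_{i-1}$. Now apply Proposition \ref{prop:section}, and note that $F_3$ computes the cohomology in degrees $m\le3$.
\end{proof}

Together with Proposition \ref{prop:weight2} this gives the formulas for $\mH^2$ and $\mH^3$ in the introduction. The higher $\cK_3$-cohomology groups of $\B G$ are
\[\mH^4\cong(\Ant P\otimes k^\times)\oplus\mH^1(C_3),\qquad\mH^5\cong\mH^2(C_3),\qquad\mH^6\cong\mH^3(C_3).\]

We now show that the theorem fails for $m=n=4$. The example is in the spirit of Feshbach's for spin groups \cite{Fe}. Let $\cL_n=\tau_{<n}\Z(n)$ be the fibre of $\Z(n)\to\cK_n^M[-n]$.

\begin{prop}\label{prop:heron}
Let $\ch k\neq2$, and let $G$ be the quotient of $\SL_2^3$ by the kernel of the product map $\mu_2^3\to\mu_2$. Let $x_1,x_2,x_3$ be the fundamental weights. The invariant
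\[f=\prod(x_1\pm x_2\pm x_3)\in(\Sym^4X)^W\]
is not the restriction of a class in $\mH^4(\B G,\cK_4)$.
\end{prop}
\begin{proof}
We may take $k$ algebraically closed. In total degrees $\ge3$ the spectral sequence \eqref{ss} involves only $\K_{\le2}(k)$, so we may replace $\cK_4$ by $\cK_4^M$.

By Lemma \ref{lm:descent}, the cohomology of $\RG_G(\cB^{r+1},\cL_4)$ lies in degrees $\le5$ and involves only the groups $R_r^i$ with $i\le2$. Hence $\mH^q(\B G,\cL_4)=0$ for $q>7$. A class restricting to $f$ thus lifts to $\mH^8(\B G,\Z(4))$ and gives a class in $\mH^8_{et}(\B G,\Z/2)$.

Let $Q_8\subset\SL_2(k)$ be the quaternion group, and let $\Pi$ be the image of $Q_8^3$ in $G(k)$. This is an extraspecial group of order $2^7$. Its quadratic form is a sum of three anisotropic planes, so its maximal isotropic subspaces have codimension $4$. By Quillen's theorem \cite[Theorem 4.6]{Qu}, the image of $\mH^\bullet(\Pi,\F_2)$ in the cohomology $\F_2[u]$ of the centre is $\F_2[u^{16}]$. But the centre lies in $T$, and each factor of $f$ restricts to $u^2$. So our class restricts to $u^8$, a contradiction.
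\end{proof}

\section{Central extensions of non-split groups}
\label{sect:nonsplit}

Now $G$ is any connected reductive group. Let $E/k$ be a finite Galois extension splitting $G$, with group $\Gamma_E$. For a smooth variety $S$, the reduced complex $\tilde F(\B G\times S)$ is the natural complement of $F(S)$ in $F(\B G\times S)$.

\subsection{Galois descent}
We use the Beilinson--Lichtenbaum theorem (\cite{V2}, and \cite{GL} at the characteristic). It says that, for $V$ smooth, the cone $\Delta(V)$ of $\RG(V,\Z(n))\to\RG_{et}(V,\Z(n))$ lies in degrees $\ge n+2$. Moreover, $\mH^{n+2}\Delta(V)=\mH^0(V,\cH^{n+1})$, where $\cH^{n+1}$ is the Zariski sheafification of $\mH^{n+1}_{et}(-,\Q/\Z(n))$.

\begin{lm}\label{lm:galois}
Let $F=\RG(-,\Z(n))$. For $V$ smooth, the cone of $F(V)\to F(V_E)^{h\Gamma_E}$ lies in degrees $\ge n+2$. The map
\[\tilde F(\B G\times S)\to\tilde F(\B G_E\times S_E)^{h\Gamma_E}\]
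is bijective on $\mH^q$ for $q\le n+2$ and injective for $q=n+3$. If $S$ is a point, its image in degree $n+3$ is the kernel of a natural map to $\Hom(G,\cH^{n+1})$.
\end{lm}
\begin{proof}
\'Etale cohomology satisfies Galois descent, so the first cone is the fibre of $\Delta(V)\to\Delta(V_E)^{h\Gamma_E}$. It lies in degrees $\ge n+2$, and its $\mH^{n+2}$ embeds in $\mH^0(V,\cH^{n+1})$.

Apply this to $V=G^r\times S$. The reduced totalization starts in cosimplicial degree $1$, so it lies in degrees $\ge n+3$. For $S$ a point, its $\mH^{n+3}$ embeds in the group of cocycles in $\mH^0(G,\cH^{n+1})$, which is $\Hom(G,\cH^{n+1})$.
\end{proof}

\begin{prop}\label{prop:motivic}
For $m\ge2$ we have $\mH^m(\B G,\cK_3)\cong\mH^{m+3}(\B G,\Z(3))$.
\end{prop}
\begin{proof}
\proofstep{Step 1. Passage to Milnor $\K$-theory.}
For a field $K$ the map $\K^M_3(K)\to\K_3(K)$ is injective, with cokernel $\mH^1(K,\Z(2))$ \cite[VI.4]{Wei}. This cokernel is unchanged by purely transcendental extensions, and it satisfies Galois descent by Lemma \ref{lm:galois}. Since $G_E$ is rational, it is the same for $k(G^r)$ as for $k$. The two Gersten complexes of $G^r$ therefore differ by a constant group in degree $0$, and we may replace $\cK_3$ by $\cK_3^M$. It remains to prove that $\RG(\B G,\cL_3)$ lies in degrees $\le4$.

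\proofstep{Step 2. Additivity over $E$.}
The cohomology sheaf of $\cL_3$ in degree $b\le2$ is $\cM_3$ for the cycle module $M_j=\mH^{j+b-3}(-,\Z(j))$. Here $M_j=0$ for $j\le1$, so the Gersten complex has two terms. Hence $\RG(V,\cL_3)$ lies in degrees $\le3$ for every smooth $V$.

For any theory $F$, the projections and the inclusions of the factors give a natural decomposition
\[F(G^r)=F(\mathrm{pt})\oplus\tilde F(G)^{\oplus r}\oplus N_rF.\]
Over $E$, the cohomology of $\cM_3$ on the big Bruhat cell is $M_3(E)\oplus(X\otimes M_2(E))$, in degree $0$. Each Bruhat divisor is rational and contributes $M_2(E)$ in degree $1$. The same holds for $G^r$, compatibly with the projections. So $N_r\cM_3=0$ over $E$, and consequently $N_r\cL_3=0$ over $E$.

\proofstep{Step 3. Additivity over $k$.}
Over $E$ we now have $N_r\Z(3)=N_r\cK_3^M[-3]$, which lies in degrees $\ge3$. By Lemma \ref{lm:galois}, the complex $N_r\Z(3)$ over $k$ also lies in degrees $\ge3$, and its $\mH^3$ injects into $\mH^0(G^r_E,\cK_3^M)$. Therefore $N_r\cL_3$ has no cohomology in degrees $\le3$, and so it is zero.

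It follows that the normalized cochains of $\RG(G^\bullet,\cL_3)$ vanish in cosimplicial degrees $\ge2$. So the totalization lies in degrees $\le4$.
\end{proof}

\subsection{The classification}
Define
\[\EE(G)=\varinjlim_E\mH^6\big(\widetilde{\RG}(\B G_E,\Z(3))^{h\Gamma_E}\big).\]

\begin{thm}\label{thm:general}
For every connected reductive group $G$ over any field there are exact sequences
\begin{gather*}
0\to\mH^3(\B G,\cK_3)\to\EE(G)\to\Hom(G,\cH^4),\\
0\to\EE_0(G)\to\EE(G)\to((\Sym^3X)^W)^\Gamma
\end{gather*}
and
\begin{multline*}
0\to\mH^3_{et}(k,C_1(2))\to\mH^2(\B G,\cK_3)\to\Quad(k_s^\times)^\Gamma\to\mH^4_{et}(k,C_1(2))\\
\to\EE_0(G)\to\mH^1(\Gamma,C_2\otimes k_s^\times)\to\mH^5_{et}(k,C_1(2)).
\end{multline*}
\end{thm}
\begin{proof}
The first sequence follows from Lemma \ref{lm:galois} and Proposition \ref{prop:motivic}. These also identify $\mH^2(\B G,\cK_3)$ with $\mH^5$ of the complex of homotopy fixed points.

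The variety $\cB$ is defined over $k$, so the first isomorphism of Lemma \ref{lm:descent} for $G_E$ is $\Gamma_E$-equivariant. Consider the cone of $\RG(E,\Z(3))\to\RG_{G_E}(\cB_E^{r+1},\Z(3))$. Its cohomology is $R_r^3$ in degree $6$ and $R^2_r\otimes E^\times$ in degree $5$. The analogous cone in weight one is $R^1_r[-2]$. Multiplication therefore identifies the truncation $\tau_{\le4}$ with $R^1_r[-2]\otimes\RG(E,\Z(2))$, equivariantly and naturally in $r$.

Thus $\widetilde{\RG}(\B G_E,\Z(3))$ has an equivariant filtration whose successive quotients are
\[C_1\otimes\RG(E,\Z(2))[-2],\qquad C_2\otimes E^\times[-5],\qquad C_3[-6].\]
The action on $C_i$ is the one given by the based root datum, since the $Z_{\underline w}$ are permuted accordingly. Taking homotopy fixed points and the limit over $E$ gives the other two sequences.
\end{proof}

\section{Central extensions of simply-connected groups}
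\label{sect:sc}

\subsection{Reduction to inner type $\mathrm A$}
Let $c_j$ denote the $j$-th elementary symmetric function for $\SL_N$.

\begin{thm}\label{thm:sc}
Let $G=\prod_j\mathrm{R}_{k_j/k}G_j$ with $k_j/k$ finite separable and $G_j$ absolutely almost simple and simply-connected. Then
\[\mH^2(\B G,\cK_3)\cong\prod_jk_j^\times.\]
The group $\mH^3(\B G,\cK_3)$ embeds in $((\Sym^3X)^W)^\Gamma=\bigoplus\Z c_3$, where the sum is over the $j$ with $G_j=\SL_1(A_j)$ and $\deg A_j\ge3$. Its image is $\bigoplus m(A_j)\Z c_3$, where $m(A_j)$ is a positive integer depending only on the $k_j$-algebra $A_j$.
\end{thm}
\begin{proof}
Here $C_1$ is acyclic. By Proposition \ref{prop:weight2}, $C_2$ is quasi-isomorphic to the permutation module on the simple factors of $G_{k_s}$. Theorem \ref{thm:general} gives the formula for $\mH^2$. It also gives $\EE_0(G)=0$, by Shapiro's lemma and Hilbert's Theorem 90.

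Cubic invariants occur only in type $\mathrm A_{N-1}$ with $N\ge3$. There they are generated by $c_3$, on which the diagram automorphism acts by $-1$. So only factors of inner type contribute to the $\Gamma$-invariants. The image of $\mH^3$ has finite index, by Theorem \ref{thm:split} and the norm from $E$. It is a direct sum over the factors of $G$, as one sees from their inclusions and projections.

Finally, let $G=\mathrm R_{k'/k}G'$, so that $G'$ is a direct factor of $G_{k'}$. A class on $G$ restricts to a class on $G'$. A class on $G'$ pulls back to $G_{k'}$ and has a norm on $G$. On invariant cubic forms these two operations are mutually inverse.
\end{proof}

From now on $G=\SL_1(A)$ with $\deg A=N\ge3$, and $A_E=\mathrm{End}(V)$. Let $S_j$ be the generalized Severi--Brauer variety of ideals of reduced rank $j$. Let $\tilde S_j$ be the variety of idempotents $e\in A$ of reduced rank $j$, which is an affine bundle over $S_j$. A cycle class over $E$ is called \emph{rational} if it is defined over $k$.

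\begin{prop}\label{prop:bounds}
The integer $m(A)$ is a multiple of $\exp(A^{\otimes2})$. It divides each of $(\exp A)^2$, $\ind A$ and $\binom{\ind A}{2}$. In particular, $m(A)=\exp(A^{\otimes 2})$ if $\ind A=\exp A$.
\end{prop}
\begin{proof}
Let $t$ be the hyperplane class of $(S_1)_E$. Recall that $at$ is rational exactly when $\exp A$ divides $a$. For each of the three numbers $d$ in the statement, $dt^2$ is rational. Indeed, it is respectively a square, a norm, and the second Chern class of the descended bundle $\cO(1)^{\oplus\ind A}$.

Let $G$ act trivially on $S_1$, viewed as the variety of left ideals, and by left multiplication on the tautological bundle. Over $E$ this bundle is $V\otimes\cO(-1)$, with equivariant top Chern class $\sum_jc_j(-t)^{N-j}$. Multiply this by $dt^2$ and push forward to the point. We obtain a class in $\CH^3_G(\mathrm{pt})$ with cubic form $\pm dc_3$. Hence $m(A)$ divides $d$.

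For the lower bound, glue a $G$-torsor on $\PP^1\times\tilde S_1\times\tilde S_1$ from two trivial ones by the function
\[(1+(u-1)e_1)(1+(u^{-1}-1)e_2),\]
where $u$ is the coordinate on $\PP^1$. It is Zariski locally trivial, so a gerbal extension with cubic form $mc_3$ pulls back to a class in $\CH^3$. Over $E$ this is $m$ times the third Chern class of the associated vector bundle. That bundle has the class $N\pm(\cO(1)-1)(e_1V-e_2V)$ in $\K_0$. Integrating over $\PP^1$ shows that
\[m(t_1^2-t_2^2)=m(t_1-t_2)^2+2mt_2(t_1-t_2)\]
is rational on $S_1\times S_1$. This variety is a projective bundle over the second factor, with relative hyperplane class $t_1-t_2$. So $2mt_2$ is rational, and $\exp A$ divides $2m$.
\end{proof}

\subsection{Algebras of odd square-free exponent}
Assume that $\ch k=0$ and let $p$ be an odd prime. We need three known facts.

First, the Milnor operation $Q_1$ on motivic cohomology mod $p$ is a stable derivation. It raises the degree by $2p-1$ and the weight by $p-1$, and equals $\pm\beta P^1$ on integral classes \cite{V1}. For degree reasons it kills Chow classes of smooth varieties, and hence also equivariant Chow classes.

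Second, let $D$ be a central division algebra of degree $p$. By \cite[Theorem 1.2 and Lemma 7.2]{KM},
\begin{equation}\label{km}
\CH(\SL_1(D))=\Z\oplus(\Z/p)h\oplus\dots\oplus(\Z/p)h^{p-1},\qquad h\in\CH^{p+1},
\end{equation}
and $h^{p-1}$ is a zero-cycle of degree prime to $p$. For $h$ we may take $Q_1$ of a generator of $\mH^3(\SL_1(D),\Z(2))\cong\Z$. Indeed, $\K_0(\SL_1(D))=\Z$ (see \cite[\S3]{KM}), so $\CH^{p+1}$ is killed in the $p$-local motivic spectral sequence. By \cite{Ya}, the differentials there raise the weight by multiples of $p-1$, and the first one is $\beta P^1$ up to a unit. Only this one can hit $\CH^{p+1}$.

Third, we use algebraic cobordism $\Omega$ \cite{LM}. Its value on a field is the Lazard ring $\LL$, it has a right exact localization sequence, and $\Omega\otimes_\LL\Z=\CH$. Thus lifts of generators of $\CH$ generate $\Omega$ over $\LL$. The additive Chern number $s_{p^2-1}$ vanishes on decomposable elements of $\LL$ and is always divisible by $p$.

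\begin{lm}\label{lm:grassmannian}
Let $H$ be a smooth hyperplane section of the Grassmannian $\mathrm{Gr}(p,2p)$. Then $s_{p^2-1}(H)$ is not divisible by $p^2$.
\end{lm}
\begin{proof}
Put $d=p^2-1$. Let $U$ be the tautological bundle and let $\pi_j$ be the power sums of the Chern roots of $U^\vee$. The tangent bundle has the class $2pU^\vee-U^\vee\otimes U$, so
\[s_d(H)=\deg\Big(2p\,\pi_1\pi_d-\sum_{j=0}^d(-1)^j\binom dj\pi_1\pi_j\pi_{d-j}\Big)-\deg\pi_1^{p^2}.\]
The last term is $(p^2)!\prod_{i=0}^{p-1}i!/(p+i)!$, which has $p$-adic valuation $1$.

The degree of a product of power sums of positive index is a value of the character $\chi$ of the symmetric group attached to the $p\times p$ square. By the Murnaghan--Nakayama rule, $\chi$ vanishes on permutations with fewer than $p$ cycles. So the first term is zero for $p\ge5$. For $p=3$ only $\chi(5,3,1)=-1$ and $\chi(4,4,1)=2$ contribute. The first term is then $-252$, which is divisible by $9$.
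\end{proof}

\begin{thm}\label{thm:sl1}
If $\ch k=0$ and $\exp A$ is odd and square-free, then
\[m(A)=\gcd(\ind A,(\exp A)^2).\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:bounds}, we must show that $p^2$ divides $m(A)$ whenever it divides $\ind A$. We may extend the field, and we may restrict to the group of the underlying division algebra. Pass to the fixed field of a Sylow $p$-subgroup of $\Gamma_E$, and then go up in steps of degree $p$. In this way we reach the case of a division algebra $A$ of degree $p^2$ and exponent $p$.

Suppose that some $z\in\mH^6(\B G,\Z(3))$ has cubic form $pc_3$. We will derive a contradiction.

\proofstep{Step 1. A relation between cycles.}
By Lemma \ref{lm:galois}, $c_2$ descends to a class $c\in\mH^4(\B G,\Z(2))$. On $(\tilde S_p)_E$ we have the bundle $U=eV$ of rank $p$. Since $p[A]=0$, the line bundle $\det U^\vee$ is defined over $k$. Let $\xi$ be its first Chern class.

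Let $G$ act trivially on $\tilde S_p$. Let $\cV$ be the bundle $Ae$ with $G$ acting by left multiplication, and let $\cV_0$ be the same bundle with the trivial action. We claim that
\begin{equation}\label{chern}
c_3(\cV-\cV_0)=z-2\xi c\quad\text{in }\tilde\mH^6(\B G\times\tilde S_p,\Z(3)).
\end{equation}
Over $E$ we have $\cV=V\otimes U^\vee$. The first power sum of the Chern roots of $\cV-\cV_0$ is zero and the third is $3pc_3-6\xi c_2$. So \eqref{chern} holds over $E$.

By the K\"unneth formula for the Grassmannian, the reduced cohomology over $E$ vanishes in degrees $\le4$ and is $E^\times$ in degree $5$. Lemma \ref{lm:galois} and Hilbert's Theorem 90 then show that restriction to $E$ is injective in degree $6$. This proves \eqref{chern}.

Restriction to the $1$-skeleton sends $z$ and $c$ to classes $z'\in\mH^5(G,\Z(3))$ and $c'\in\mH^3(G,\Z(2))$. Put
\[w=Q_1z'\in\CH^{p+2}(G)/p,\qquad h=Q_1c'\in\CH^{p+1}(G)/p.\]
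Applying $Q_1$ to \eqref{chern} gives
\begin{equation}\label{relation}
w=2\xi h\quad\text{in }\CH^{p+2}(G\times\tilde S_p)/p.
\end{equation}

\proofstep{Step 2. Vanishing over $L=k(S_p)$.}
The kernel of $\mathrm{Br}(k)\to\mathrm{Br}(L)$ is generated by $p[A]=0$. So $A_L=\mathrm{Mat}_p(D)$ for a division algebra $D$ of degree $p$.

Taking the last $p-1$ columns maps $G_L$ smoothly onto an open subset of an affine space. Over any point, with residue field $K$, the fibre has a $K$-point: complete the columns to an invertible matrix and rescale the first column. The fibre is thus a translate of the stabilizer, which as a variety is $\SL_1(D_K)$ times an affine space.

The class $c'$ is primitive, hence invariant under translation. It restricts to a generator on $\SL_1(D_K)$, since it does so geometrically. By \eqref{km}, or by $\CH(\SL_p)=\Z$ if $D_K$ is split, the classes $1,h,\dots,h^{p-1}$ span the Chow groups mod $p$ of every fibre. The base has Chow ring $\Z$. So, by localization and induction over its closed subsets, these classes span $\CH(G_L)/p$. They all have codimension $<p^2$, and therefore
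\begin{equation}\label{vanishing}
\Omega^{p^2}(G_L)/p=0.
\end{equation}

\proofstep{Step 3. A cobordism class on $S_p$.}
For a quasi-projective scheme $S$ let $\overline\Omega(S)$ be the quotient of $\Omega(S)/p$ by the image of $\Omega(S\times S_1)$. Define $\overline\CH(S)$ in the same way. These quotients inherit pullbacks, pushforwards and products. If $A$ splits at every point of $S$, then $\overline\CH(S)=0$ and hence $\overline\Omega(S)=0$.

Let $\pi\colon\cG\to\tilde S_p$ be the group scheme $\SL_1(eAe)$. Define $f\colon\cG\to G$ by $f(e,g)=g+1-e$. We compactify $\pi$ by the hypersurface $\Nrd(g)=u^p$ in $\PP(eAe\oplus\cO)$. At every boundary point the degree $p$ algebra $eAe$ has a zero divisor, so $A$ splits there. By localization we obtain pushforward maps $\pi_*$ on $\overline\Omega$ and $\overline\CH$, compatible with field extensions.

The class $wh^{p-2}$ has codimension $p^2$. Lift it to $\zeta\in\Omega^{p^2}(G)$ and put
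\[\omega=\pi_*f^*\zeta\in\overline\Omega^1(\tilde S_p)=\overline\Omega^1(S_p).\]
By \eqref{vanishing}, $\omega_L=0$. By \eqref{relation}, the image of $\omega$ in $\overline\CH^1$ is $2\xi\cdot\pi_*f^*h^{p-1}$. By \eqref{km} for the generic fibre of $\pi$, this equals $a\xi$ with $a$ prime to $p$. Hence
\begin{equation}\label{omega}
\omega=a\,c_1(\det U^\vee)+\sum_i\lambda_ix_i,
\end{equation}
where the $\lambda_i\in\LL$ are homogeneous of positive dimension and the $x_i\in\Omega(S_p)$ are homogeneous classes defined over $k$.

\proofstep{Step 4. Degrees of rational cycles.}
Let $\PP^j_D$ be the variety of submodules of $D^{j+1}$ of the same dimension as $D$. Then $(S_p)_L=\PP_D^{p-1}$ has dimension $p^2(p-1)$. It contains $Z=\PP^1_D$, a form of $\mathrm{Gr}(p,2p)$. We claim that $p$ divides $\deg(x|_Z)$ for every $x\in\CH^{p^2}(S_p)$.

Consider the last coordinate on a submodule of $D^p$. It is an isomorphism on an open affine space in $\PP^{p-1}_D$, and it vanishes on $\PP_D^{p-2}$. At all other points $D$ splits. Hence $x_L=by$ in $\overline\CH$ for some integer $b$, where $y=[\PP_D^{p-2}]$.

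The degree mod $p$ is well defined on $\overline\CH$ over $L$, since $D$ is not split. Intersecting coordinate subspaces gives $\deg(y|_Z)=\deg y^{p-1}=1$. So
\[\deg(x|_Z)\equiv b,\qquad\deg x^{p-1}\equiv b^{p-1}\pmod p.\]
As $A$ has index $p^2$, every closed point of $S_p$ has degree divisible by $p$. Thus $p$ divides $b$, which proves the claim.

\proofstep{Step 5. The contradiction.}
Over $L$, the variety $S_1$ and the Severi--Brauer variety of $D$ define the same ideal in $\LL$, because their product is a projective bundle over each of them. This ideal is generated in dimensions $\le p-1$, and in dimension $0$ it is $p\Z$. Hence $\sigma=s_{p^2-1}/p \bmod p$ is well defined on $\overline\Omega_{p^2-1}(\mathrm{Spec}\,L)$.

Restrict \eqref{omega} to $Z$, push forward to $\mathrm{Spec}\,L$ and apply $\sigma$. The left side gives $0$, since $\omega_L=0$. The terms with $\dim\lambda_i<p^2-1$ are decomposable, and those with $\dim\lambda_i=p^2-1$ vanish by Step 4. The remaining $x_i$ restrict to zero on $Z$. We are left with $a\,\sigma(H)=0$, which contradicts Lemma \ref{lm:grassmannian}.
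\end{proof}

\begin{remark}
By the filtration in the proof of Theorem \ref{thm:general}, the obstruction to lifting $c_3$ to $\EE(G)$ lies in $\mathrm{Br}(k)$. It dies over $k(S_1)$, so it is a multiple of $[A]$. Thus $(\exp A)c_3\in\EE(G)$. Under the hypotheses of Theorem \ref{thm:sl1}, its image in $\Hom(G,\cH^4)$ has order equal to the product of the primes whose square divides $\ind A$. So the last obstruction in Theorem \ref{thm:general} cannot be omitted.
\end{remark}

\end{document}
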